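# A short proof of Vybíral's theorem on average best $m$-term approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vybíral constructed a probability measure on the unit sphere of $\ell_p^n$ for which the mean of the $m$-th largest coordinate decays geometrically in $m$. We prove his two-sided estimates in three short steps, for all $p,n,m$ and with explicit constants. A substitution turns the problem into one about Lebesgue measure on the unit ball of $\ell_n^n$. The upper bound, which is the hard part of the original proof, then follows because this ball lies in the unit cube and fills at least the fraction $1/e$ of it.

## 1. The theorem and its background

Let $0<p<\infty$ and $n\ge2$, and write $s=1/p$. For $x\in\mathbb R_+^n$, let $x_1^*\ge\dots\ge x_n^*$ be its coordinates in decreasing order. Thus $x_m^*$ is the error of best $(m-1)$-term approximation of $x$ in $\ell_\infty^n$. The letters $c_p,C_p$ denote positive constants depending only on $p$.

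On $\Delta=\{z\in\mathbb R_+^n:\sum_i z_i^p=1\}$, the *cone measure* is
$$
\mu(E)=\frac{\operatorname{vol}([0,1]\cdot E)}{\operatorname{vol}([0,1]\cdot\Delta)}.
$$
Volume scales with the $n$-th power, so in polar coordinates $x=rz$, with $r>0$ and $z\in\Delta$, this definition reads
$$
dx=\mathrm{const}\cdot r^{n-1}\,dr\,d\mu(z). \tag{1}
$$

Vybíral's measure $\theta=\theta_{p,p/n-1}$ is the probability measure on $\Delta$ whose density with respect to $\mu$ is proportional to
$$
w(z)=\prod_{i=1}^n z_i^{p/n-1}.
$$
It can be normalized by (1), because $w$ is integrable on $[0,1]^n$. For $1\le m\le n$, put
$$
\sigma_{n,m}=\int_\Delta z_m^*\,d\theta(z).
$$
This is the average width denoted $\sigma_{m-1}^{p,\infty}(\theta_{p,p/n-1})$ in [V]. Also put
$$
A_{n,m}=\frac{\Gamma(n+1)}{\Gamma(n-m+1)}\cdot\frac{\Gamma(ns+n-m+1)}{\Gamma(ns+n+1)}
=\prod_{j=0}^{m-1}\frac{n-j}{n-j+ns}. \tag{2}
$$

### Previous results

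The main theorem of Vybíral [V, Theorem 16] states that, for $1\le m\le n$,
$$
c_pA_{n,m}\le\sigma_{n,m}\le C_p\left[A_{n,m}+\binom nm\bigl(e\,\Gamma(1/n)\bigr)^{-m}\right], \tag{3}
$$
and that, for each fixed $m$,
$$
\frac{c_p}{(1+s)^m}\le\liminf_{n\to\infty}\sigma_{n,m}\le\limsup_{n\to\infty}\sigma_{n,m}\le\frac{C_p}{(1+s)^m}. \tag{4}
$$
His is the only earlier proof of the full theorem that I know.

Under $\theta$, the vector $(z_i^p)$ has the Dirichlet distribution with all parameters $1/n$. Kingman's limit theorem [K] and the moment formulas of Shepp and Lloyd [SL] therefore identify the limit in (4), but they do not give the finite-$n$ bounds (3). Telgarsky [T] gave an elementary proof that such Dirichlet vectors are nearly sparse with high probability. His one-sided estimates do not give (3) either.

### What is new

The contribution of this paper is a short proof of the following statement.

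**Theorem 1.** For all $0<p<\infty$, $n\ge2$ and $1\le m\le n$,
$$
\frac{e^{-s}}{\Gamma(1+s)}\,A_{n,m}\ \le\ \sigma_{n,m}\ \le\ e(1+s)\,A_{n,m}.
$$

This contains (3). It also gives (4), since each of the $m$ factors in (2) tends to $1/(1+s)$. Each factor is moreover at most $1/(1+s)$, so $\sigma_{n,m}\le e(1+s)^{1-m}$ in every dimension.

Section 2 is the entire proof. It uses only changes of variables and Euler's gamma and beta integrals. Section 3 compares it with the original and extends the result to errors in $\ell_q^n$. An independent appendix gives a short proof of the companion theorems of [V] on the cone and surface measures.

## 2. Proof of Theorem 1

Write $\sigma=\sigma_{n,m}$ and $A=A_{n,m}$. On $\mathbb R_+^n$, consider the function
$$
f(u)=(u_m^*)^{ns}.
$$
It is nondecreasing in each coordinate and homogeneous of degree $ns$. The $m$-th largest of $n$ independent uniform variables on $[0,1]$ has density $n\binom{n-1}{m-1}v^{n-m}(1-v)^{m-1}$. Hence the beta integral gives
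$$
\int_{[0,1]^n}f(u)\,du=n\binom{n-1}{m-1}\int_0^1v^{ns+n-m}(1-v)^{m-1}\,dv=A.
$$

**Step 1: pass to Lebesgue measure.** The weight $w$ is homogeneous of degree $p-n$, so (1) gives
$$
w(x)\,dx=\mathrm{const}\cdot r^{p-1}\,dr\,d\theta(z).
$$
Substitute $u_i=x_i^{p/n}$ on the left and $t=r^p$ on the right. For some constant $\kappa>0$, we obtain
$$
du=\kappa\,dt\,d\theta(z),\qquad t=\sum_i u_i^n,\qquad f(u)=x_m^*=t^sz_m^*. \tag{5}
$$
Integrating $e^{-t}$ against both measures in (5) shows that $\kappa=c^n$, where
$$
c=\int_0^\infty e^{-v^n}\,dv\ge\int_0^1(1-v^n)\,dv=\frac n{n+1}.
$$
Thus $\kappa\ge(1+1/n)^{-n}\ge1/e$.

**Step 2: upper bound.** The set $\{u\in\mathbb R_+^n:t\le1\}$ lies in $[0,1]^n$. By (5),
$$
\frac{\kappa\,\sigma}{1+s}=\int_{\{t\le1\}}f(u)\,du\le\int_{[0,1]^n}f(u)\,du=A.
$$
Therefore $\sigma\le e(1+s)A$.

**Step 3: lower bound.** Substitute $y_i=\int_0^{u_i}e^{-v^n}dv$. This maps $\mathbb R_+^n$ bijectively onto $[0,c)^n$, with $dy=e^{-t}du$ and $y_i\le u_i$. By (5) and the monotonicity and homogeneity of $f$,
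$$
\kappa\,\Gamma(1+s)\,\sigma=\int_{\mathbb R_+^n}f(u)e^{-t}\,du\ \ge\ \int_{[0,c)^n}f(y)\,dy=c^{n+ns}A=\kappa^{1+s}A.
$$
Therefore $\sigma\ge e^{-s}A/\Gamma(1+s)$. ∎

## 3. Comparison, credit and an extension

The proof in [V] expresses $\sigma_{n,m}$ as an integral involving the inverse of the incomplete gamma function. It then needs:

- a lemma evaluating $\lim(\Gamma(1/n)/n)^n$ through the digamma function;
- separate upper bounds for the inverse function on two ranges, one of them by a convexity argument;
- a recursion for the resulting logarithmic integrals, which produces the second term in (3);
- an asymptotic evaluation of both terms to reach (4).

Here the lemma is replaced by $e^{-a}\ge1-a$. The two ranges and the recursion are replaced by the inclusion in Step 2. The second term in (3) never appears. That term is in fact $O_p(A_{n,m})$, so removing it simplifies the bound without changing its order.

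Step 3 is Vybíral's lower estimate for the inverse function, rewritten as a change of variables. The representation (5) is also classical. Restricted to $t\le1$, it underlies Jöhnk's rejection method for sampling beta variables [J] and its extension to Dirichlet vectors (see [S]). Its infinite-dimensional counterpart is the description of the Poisson–Dirichlet law as a conditioned scale-invariant Poisson process (see [A]). The simplification comes from applying this representation to the upper bound. With parameters $1/n$, the conditioning event has probability $\kappa\ge1/e$, so dropping it costs only a factor $e$.

The same step handles the other error norms, which [V] does not estimate for $\theta$. Let $e_q(z)=\|(z_m^*,\dots,z_n^*)\|_q$ be the error of best $(m-1)$-term approximation in $\ell_q^n$.

**Corollary 2.** For all $p\le q\le\infty$ and $1\le m\le n$,
$$
c_pA_{n,m}\le\int_\Delta e_q\,d\theta\le C_pA_{n,m}.
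$$

*Proof.* Since $z_m^*\le e_q(z)\le e_p(z)$, only the upper bound for $q=p$ remains. Apply Step 2 to
$$
g(u)=\Bigl(\sum_{j\ge m}(u_j^*)^n\Bigr)^s=t^se_p(z).
$$
It gives $\int e_p\,d\theta\le e(1+s)\int_{[0,1]^n}g$.

For $u$ uniform in the cube, given $u_m^*$, the $n-m$ smaller coordinates form an independent uniform sample from $[0,u_m^*]$. Hence
$$
\int_{[0,1]^n}g=A_{n,m}\,\mathbb E(1+Y)^s,\qquad Y=\sum_{i=1}^{n-m}V_i^n,
$$
where the $V_i$ are independent and uniform on $[0,1]$. Now $(1+Y)^s\le C_pe^Y$. Since $e^a\le1+2a$ on $[0,1]$, we have $\mathbb Ee^Y\le(1+\frac2{n+1})^n\le e^2$. ∎

## Appendix: the cone and surface measures

Vybíral contrasts $\theta$ with the cone measure [V, Theorem 7] and the surface measure [V, Theorem 12]. The following statement contains both results. For the surface measure, [V] proves only the upper bound with $m=1$.

**Theorem 3.** Let $0<p\le\infty$ and $n\ge2$, and let $\nu$ be the cone measure or the normalized surface measure on the positive part of the unit sphere of $\ell_p^n$. Then
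$$
\int z_m^*\,d\nu\le C_p\left(\frac{\log(en/m)}n\right)^{1/p}\qquad(1\le m\le n).
$$
The reverse inequality holds, with a constant $c_p$, for $1\le m\le1+n/24$.

*Proof.* If $p=\infty$, both measures are the law of $U/U_1^*$ with $U$ uniform in $[0,1]^n$. The integral then lies between $\mathbb EU_m^*=1-m/(n+1)$ and $1$, which suffices. Assume now that $p<\infty$.

*Reduction.* This part is standard; see [SZ] and [NR]. We have $d\nu\propto W\,d\mu$, where $W=1$ for the cone measure and $W(z)=(\sum_i z_i^{2p-2})^{1/2}$ for the surface measure. To see the latter, discard the points with a zero coordinate, which form a null set for both measures. Elsewhere $\Delta$ is smooth, with unit normal $(z_i^{p-1})_i/W(z)$. The cone over a surface element $dS$ therefore has height $1/W(z)$ and volume $dS/(nW(z))$.

Let $\xi_1,\dots,\xi_n$ be independent, with density proportional to $e^{-v^p}$ on $(0,\infty)$. Define a weighted expectation by
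$$
\widetilde{\mathbb E}X=\frac{\mathbb E[XW(\xi)]}{\mathbb EW(\xi)}.
$$
The denominator is finite, since $W(\xi)\le\sum_i\xi_i^{p-1}$ in the surface case. If $k\in\{0,p-1\}$ is the degree of homogeneity of $W$, then (1) gives
$$
\widetilde{\mathbb E}\xi_m^*=\frac{\Gamma((n+k+1)s)}{\Gamma((n+k)s)}\int z_m^*\,d\nu.
$$
By Stirling's formula, the quotient lies between $c_pn^s$ and $C_pn^s$. It remains to compare $\widetilde{\mathbb E}\xi_m^*$ with $\log^s(en/m)$.

For a set $I$ of indices, let $W_I$ be $W$ computed from $(\xi_i)_{i\in I}$ alone, with $W_I=1$ in the cone case. Then
$$
W_I\le W(\xi)\le W_I+W_{I^c}. \tag{6}
$$

*Upper bound.* By (6) and independence,
$$
\widetilde{\mathbb E}e^{\xi_1^p/2}\le\frac{\mathbb E[e^{\xi_1^p/2}W_{\{1\}}]}{\mathbb EW_{\{1\}}}+\mathbb Ee^{\xi_1^p/2}\le C_p.
$$
Put $Z=\frac mn e^{(\xi_m^*)^p/2}$. Then $Z\le\frac1n\sum_ie^{\xi_i^p/2}$, so $\widetilde{\mathbb E}Z\le C_p$ by symmetry. The bound follows by taking weighted expectations in
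$$
\xi_m^*=\bigl(2\log(n/m)+2\log Z\bigr)^s\le C_p\bigl(\log^s(n/m)+Z\bigr).
$$

*Lower bound.* If $n<24$, then $m=1$, and $z_1^*\ge n^{-s}$ suffices. Otherwise $m\le n/12$. Let $I=\{1,\dots,N\}$ with $N=\lfloor n/2\rfloor\ge n/3$. By (6) and symmetry, $\mathbb EW(\xi)\le2\,\mathbb EW_{I^c}$. Since $W(\xi)\ge W_{I^c}$, every event determined by $(\xi_i)_{i\in I}$ keeps at least half its probability under the weighting.

Choose $\tau$ with $\mathbb P(\xi_1>\tau)=2m/N\le1/2$. The number of $i\in I$ with $\xi_i>\tau$ has mean $2m$ and variance at most $2m$. By Chebyshev's inequality, it is less than $m$ with probability at most $2m/(m+1)^2\le1/2$. Hence $\widetilde{\mathbb E}\xi_m^*\ge\tau/4$.

Finally, $\tau$ is at least the median of $\xi_1$, a positive constant depending only on $p$. Thus
$$
6m/n\ge\mathbb P(\tau<\xi_1<2\tau)\ge c_pe^{-(2\tau)^p}.
$$
Taking logarithms and using the lower bound on $\tau$ again gives $\log(en/m)\le C_p\tau^p$, as required. ∎

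## References

[A] R. Arratia, *On the central role of scale invariant Poisson processes on $(0,\infty)$* (1998), arXiv:1611.05572.

[J] M. D. Jöhnk, *Erzeugung von betaverteilten und gammaverteilten Zufallszahlen*, Metrika 8 (1964), 5–15.

[K] J. F. C. Kingman, *Random discrete distributions*, J. Roy. Statist. Soc. Ser. B 37 (1975), 1–22.

[NR] A. Naor and D. Romik, *Projecting the surface measure of the sphere of $\ell_p^n$*, Ann. Inst. H. Poincaré Probab. Statist. 39 (2003), 241–261.

[S] Ş. V. Ştefănescu, *Generating Dirichlet random vectors using a rejection property*, Kybernetika 25 (1989), 467–475.

[SL] L. A. Shepp and S. P. Lloyd, *Ordered cycle lengths in a random permutation*, Trans. Amer. Math. Soc. 121 (1966), 340–357.

[SZ] G. Schechtman and J. Zinn, *On the volume of the intersection of two $L_p^n$ balls*, Proc. Amer. Math. Soc. 110 (1990), 217–224.

[T] M. Telgarsky, *Dirichlet draws are sparse with high probability* (2013), arXiv:1301.4917.

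[V] J. Vybíral, *Average best $m$-term approximation*, Constr. Approx. 36 (2012), 83–115; arXiv:1009.1751. Theorem numbers follow the arXiv version.
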